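\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Optimal Backlog in the Cup Game on Heterogeneous Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cup game on processors of speeds $s_1\ge\dots\ge s_n\ge 0$, a filler repeatedly pours water into $n$ cups, in any amounts that the processors could clear in one step by time-sharing. An emptier then gives each cup one processor, which removes up to its speed. On identical processors the optimal backlog is logarithmic. On processors of different speeds, the best bound that we know of is linear in $n$.

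We prove that the greedy algorithm, which gives faster processors to fuller cups, has backlog $O((s_1-s_n)\log n)$ on every machine, and that this is tight in the worst case. We also prove that greedy is \emph{exactly} optimal on every machine, for backlog and for every other convex, symmetric, monotone cost.

When arrivals are unrestricted, we determine the optimal competitive ratio for maximum queue length up to a constant factor, again on every machine. It is $\Theta(\sum_i\log(1+n_i))$, where $n_1,n_2,\dots$ are the multiplicities of the distinct speeds. Greedy attains it, and randomization does not help. This extends the known $\Theta(\log n)$ ratio for one server.
\end{abstract}

\section{Introduction}

The \defn{cup game on heterogeneous processors} is played with $n$ cups, which start out empty, and $n$ processors of speeds $s_1\ge\dots\ge s_n\ge0$. A machine with $m<n$ processors is padded with speeds of $0$. A step has two moves. First the \defn{filler} pours water so that, for each $k$, no $k$ cups together receive more than $s_1+\dots+s_k$. Then the \defn{emptier} matches processors to cups, and the cup matched to processor $j$ loses up to $s_j$ units. The \defn{backlog} is the supremum of the fills at the ends of steps. If $p$ speeds are $1$ and the rest are $0$, this is the \defn{$p$-processor cup game}.

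Cups stand for tasks and water for unfinished work. The constraint on the filler is the classical condition for the work to fit into one time unit when preemption and migration are free~\cite{HLS}. Backlog is therefore the price of reassigning processors only between steps. The same game describes queues that share links of different bandwidths. It also describes repeated rankings~\cite{BGW}, where $s_j$ is the exposure of position $j$ and water is exposure owed.

The \defn{greedy algorithm} gives the $j$-th fastest processor to the $j$-th fullest cup and removes as much as it can. Greedy has backlog $O(\log n)$ on one processor~\cite{DS,ABF} and on $p$ identical processors~\cite{Kus}. To our knowledge, it has been open whether any algorithm has logarithmic backlog when speeds differ. The only general bound that we know is $ns_1$.\footnote{Let $P$ be the polytope of legal pours and keep the state in $nP$. After a pour, Carath\'eodory's theorem writes the state as a combination of $n+1$ vertices of $P$ with total weight $n+1$. Remove a vertex of weight at least $1$.}

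A heterogeneous machine is a sum of identical ones, in which the $p$ fastest processors share a layer of speed $s_p-s_{p+1}$. But the layers cannot be played as separate games, because the sets of cups that they serve must be nested. There is also reason to expect trouble from mixing processor counts. In the \defn{variable-processor cup game}, where the filler picks a new $p$ in each step, the optimal backlog is $\Theta(n)$~\cite{KW}.

\head{Unrestricted arrivals.}
A second form of the problem drops the constraint on the filler and compares the maximum queue length with that of the best offline schedule. For one server the optimal competitive ratio is $\Theta(\log n)$~\cite{BFLN,FK,CCI}. We know of no tight bound for several servers, even identical ones.

\head{Our results: greedy on every machine.}
We show that greedy has backlog $O((s_1-s_n)\log n)$. This is tight on every machine with $O(1)$ distinct speeds, and on every machine with at most $n^{1-\Omega(1)}$ processors. We then show that greedy is exactly optimal on every machine. That remains true if the filler may switch machines between steps, and if backlog is replaced by any convex, symmetric, monotone cost.

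Our other results use one quantity. Let $H_k$ be the $k$-th harmonic number. For a nonempty set $\cP=\{p_1<\dots<p_d\}\subseteq\{1,\dots,n-1\}$, put $p_0=0$, $p_{d+1}=n$ and
\[
\Lambda(\cP)=\sum_{i=0}^{d}H_{p_{i+1}-p_i}-1 .
\]
We show that the optimal competitive ratio on a machine is $\Theta(\Lambda(\cP))$, where $\cP$ is the set of positions at which the speed drops. This is $\Theta(\log n)$ for any number $p<n$ of identical servers, and $\Theta(m+\log n)$ for $m$ servers of distinct speeds. We also show that $\Theta(\Lambda(\cP))$ is the optimal backlog of the variable-processor game with processor counts restricted to $\cP$.

\head{Limits on improvement.}
The lower bound on the competitive ratio holds for randomized algorithms against an oblivious adversary. It depends on where the speeds differ, but not on how much they differ. Thus, for evenly spaced speeds, the backlog is $O(s_1-s_n)$ while the competitive ratio is $\Theta(n)$. We do not obtain a closed form for the optimal backlog of every machine, although we do identify an algorithm that attains it.

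\head{History and related work.}
Scheduling on identical processors with one task per processor goes back to Liu~\cite{Liu}. Bender, Farach-Colton and Kuszmaul~\cite{BFK} analyzed the $p$-processor game with resource augmentation, and Kuszmaul~\cite{Kus} removed the augmentation. Matroid versions have been studied with varying rates~\cite{IMZ} and fixed rates~\cite{MMNS,AMP}; these have unit speeds. Damaschke and Zhou~\cite{DZ} refined the competitive analysis for one server. Greedy is also an instance of error diffusion, whose error is known to be finite on every polytope~\cite{AKM}.

Exact optimality of greedy is known for the chairman and carpool problems~\cite{CNP} and for the variable-processor game~\cite{KN}. Simultaneous optimality for a whole class of costs was proved for water-filling, in a different allocation problem, in~\cite{BDK}.

Our proofs use several earlier ideas. Harmonic bounds on the total fill of the $k$ fullest cups come from~\cite{DS,ABF}. Three devices come from~\cite{Kus}: starting the harmonic series at rank $p$, placing a supremum over plays inside an invariant, and punishing an emptier who neglects cups that are fed at full rate. Our pooling step is isotonic regression~\cite{BBBB}.

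\head{Outline.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} states the theorems and explains the approach. Section~\ref{sec:greedy} treats the cup game. Section~\ref{sec:bursts} treats unrestricted arrivals.

\section{Preliminaries}\label{sec:prelim}

Let $n\ge2$. Intervals $[a,b]$ are sets of integers, and $[k]=[1,k]$. For $x\in\R^n$, let $x^\downarrow$ be its nonincreasing rearrangement, let $x(I)$ be its sum over $I$, and let $\av_I(x)=x(I)/|I|$. We write $e_i$ for unit vectors and $\one_I$ for indicators.

The \defn{gaps} of a speed vector $s$ are $\sigma_p=s_p-s_{p+1}$ for $p\in[n-1]$. Its \defn{breakpoints} are the $p$ with $\sigma_p>0$. The set $P(s)$ of legal pours is convex and contains every rearrangement of $s$. Summation by parts gives
\begin{equation}\label{eq:abel}
\ip{\theta}{y}\le\ip{\theta}{s}\qquad\text{for all $y\in P(s)$ and all nonincreasing $\theta\ge0$.}
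\end{equation}
We work with a finite \defn{menu} $\cS$ of speed vectors, from which the filler picks one in each step. A fixed machine is a menu of size one. The filler sees the emptier's past moves.

A \defn{weight vector} is any $\theta\in\R^n_{\ge0}$, and the \defn{$\theta$-load} of $x$ is $L_\theta(x)=\ip{\theta^\downarrow}{x^\downarrow}$. This is the maximum of $\ip{\theta'}{x}$ over rearrangements $\theta'$ of $\theta$.

Partition $[n]$ into intervals, called \defn{blocks}, and replace each entry of $\theta$ by the average of its block. If the result $\hat\theta$ is nonincreasing, we call it a \defn{pooling} of $\theta$. The pooling is \defn{$s$-proper} if every block of size at least two contains two different speeds.

A \defn{profile} is a nonincreasing $v\in\R^n$ with $v_n=0$. It is determined by its gaps $v_k-v_{k+1}$. It \defn{separates} $[a,b]$ by $\rho$ if
\[
\av_{[a,m]}(v)-\av_{[m+1,b]}(v)\ge\rho\qquad\text{for all $a\le m<b$.}
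\]

\section{Technical Overview}\label{sec:overview}

\subsection{Analyzing Greedy}

\begin{theorem}\label{thm:main}
On any machine $s$, greedy has backlog at most $2(s_1-s_n)H_n$. Every emptier has worst-case backlog at least $H_{n-1}\max_p\sigma_p$, and at least $\frac{s_1}{2}\ln\frac{n}{2m}$ if exactly $m\ge1$ speeds are nonzero.
\end{theorem}

We bound all weighted loads at once. Suppose that greedy has just moved and we want to bound $\ip{\theta}{x}$. Greedy sorted the cups before serving them, so we may replace $\theta$ by a pooling $\hat\theta$ and bound the previous state instead. The replacement costs $\ip{\hat\theta-\theta}{s}$.

This cost is \emph{linear} in the speeds. A profile that pays for it on a sum of layers is therefore the sum of the profiles for the layers, and each layer needs only a harmonic profile. If the filler instead chooses one layer per step, the layers do not share a fixed total speed, and we must take the maximum of their gaps.

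\begin{theorem}\label{thm:variable}
In the variable-processor game with processor counts restricted to $\cP$, the optimal backlog lies between $\Lambda(\cP)$ and $2\Lambda(\cP)$.
\end{theorem}

The filler can actually collect the cost $\ip{\hat\theta-\theta}{s}$ from any emptier. Hence the loads that the filler can force against \emph{everyone} are themselves an invariant for greedy. This gives exact optimality.

\begin{theorem}\label{thm:exact}
Fix a menu, and let $\Psi:\R^n\to\R$ be convex, symmetric and nondecreasing in each coordinate. If some play against greedy reaches a state $x^*$, then for each $\epsilon>0$ the filler can force every emptier into a state $x$ with $\Psi(x)\ge\Psi(x^*)-\epsilon$.
\end{theorem}

\subsection{Analyzing Unrestricted Arrivals}

Now each step consists of an arbitrary batch of arrivals followed by a service, that is, a move of the emptier. The cost of a schedule is the largest queue length just after a batch.

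\begin{theorem}\label{thm:competitive}
Let $s$ have a nonempty set $\cP$ of breakpoints. Greedy is $(1+4\Lambda(\cP))$-competitive. No online algorithm is $c$-competitive for $c<\Lambda(\cP)$, even with randomization and an additive constant.
\end{theorem}

Here we track greedy's lag behind the offline schedule. If that schedule has cost $B$, then greedy sorts the lags with errors of at most $B$. Errors matter only in blocks that contain a breakpoint, but in those blocks they cost as much as a speed gap of size $B$.

\subsection{Lower Bounds}

The explicit lower bounds run the pooling argument in reverse. Starting from $\theta=e_1$, we repeatedly average over intervals that grow outward from a breakpoint. Each averaging earns the filler a known amount, and the earnings telescope to a multiple of $\Lambda(\cP)$.

\section{Analyzing Greedy}\label{sec:greedy}

Call $h:\R^n_{\ge0}\to[0,\infty]$ a \defn{certificate} if it is symmetric, is nondecreasing in each coordinate, and satisfies
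\begin{equation}\label{eq:cert}
h(\theta)\ge h(\hat\theta)+\ip{\hat\theta-\theta}{s}
\end{equation}
for every $s\in\cS$, every weight vector $\theta$ and every $s$-proper pooling $\hat\theta$ of $\theta$. We state four lemmas, deduce the upper bounds and Theorem~\ref{thm:exact}, and then prove the lemmas.

\begin{lemma}\label{lem:inv}
If $h$ is a certificate, then every state $x$ reached by greedy satisfies $\ip{\theta}{x}\le h(\theta)$ for all weight vectors $\theta$.
\end{lemma}

\begin{lemma}\label{lem:sep}
Let $\hat\theta$ be a pooling of $\theta$, let $q\in\R^n$, and let $v$ be a profile that separates each block $I$ by $\max_I q-\min_I q$. Then $\ip{\hat\theta}{v}+\ip{\hat\theta-\theta}{q}\le\ip{\theta^\downarrow}{v}$.
\end{lemma}

For $p\in[n-1]$, let $v^p$ be the profile whose $k$-th gap is $1/(|k-p|+1)$. Let $v^\cP$ be the profile whose $k$-th gap is $\max_{p\in\cP}1/(|k-p|+1)$.

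\begin{lemma}\label{lem:harm}
Every interval containing $p$ and $p+1$ is separated by $1$ by $v^p$, and also by $v^\cP$ if $p\in\cP$. Moreover $v^p_1\le2H_n$ and $v^\cP_1\le2\Lambda(\cP)$.
\end{lemma}

\begin{lemma}\label{lem:spread}
Let $s\in\cS$, let $\hat\theta$ be any pooling of $\theta$, and let $\epsilon>0$. From any state $x$, the filler can force, in finitely many steps, a state whose $\theta$-load is at least $L_{\hat\theta}(x)+\ip{\hat\theta-\theta}{s}-\epsilon$.
\end{lemma}

\begin{proof}[Upper bounds in Theorems~\ref{thm:main} and~\ref{thm:variable}]
For a fixed machine, take $v=\sum_p\sigma_pv^p$. By Lemma~\ref{lem:harm}, it separates $[a,b]$ by $\sum_{a\le p<b}\sigma_p=s_a-s_b$. By Lemma~\ref{lem:sep} with $q=s$, the function $h(\theta)=\ip{\theta^\downarrow}{v}$ is a certificate. Lemma~\ref{lem:inv} with $\theta=e_i$ gives $x_i\le v_1\le2(s_1-s_n)H_n$.

For the menu $\{\one_{[p]}:p\in\cP\}$, take $v=v^\cP$. In a $\one_{[p]}$-proper pooling, any block of size at least two contains $p$ and $p+1$. So the same argument gives $x_i\le2\Lambda(\cP)$.
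\end{proof}

If the speeds are evenly spaced with gap $\gamma$, take instead the profile with all gaps $2\gamma$. It separates an interval of size $k$ by $\gamma k$, so the backlog is at most $2(s_1-s_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $h^*(\theta)$ be the supremum of those $c$ for which the filler, starting from empty cups, can force every emptier into a state of $\theta$-load at least $c$. This function is nonnegative, symmetric, nondecreasing and positively homogeneous. The filler can first force a large $\hat\theta$-load and then apply Lemma~\ref{lem:spread}. Thus $h^*$ satisfies \eqref{eq:cert} for every pooling, and is a certificate.

Let $\theta$ be a subgradient of $\Psi$ at $x^*$. It is nonnegative because $\Psi$ is nondecreasing. By Lemma~\ref{lem:inv}, $\ip{\theta}{x^*}\le h^*(\theta)$. So the filler can force a state $x$ with $L_\theta(x)\ge\ip{\theta}{x^*}-\epsilon$. Applying the subgradient inequality to the rearrangement of $x$ that is ordered like $\theta$ gives
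\[
\Psi(x)\ge\Psi(x^*)+L_\theta(x)-\ip{\theta}{x^*}\ge\Psi(x^*)-\epsilon.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:inv}}

Given $s$, let $C$ be the closed convex cone of vectors $w$ such that $w_i\ge w_j$ whenever $s_i>s_j$.

\begin{lemma}\label{lem:pool}
Let $\theta$ be a weight vector. After relabeling indices within groups of equal speed, $\theta$ has an $s$-proper pooling $\hat\theta$ such that $\ip{\theta}{w}\le\ip{\hat\theta}{w}$ for all $w\in C$.
\end{lemma}

\begin{proof}
Let $\hat\theta$ be the Euclidean projection of $\theta$ onto $C$. Then $\ip{\theta-\hat\theta}{w}\le0$ for all $w\in C$. Also $\ip{\theta-\hat\theta}{u}=0$ whenever $\hat\theta\pm\eta u\in C$ for small $\eta>0$.

Let $I$ be a level set of $\hat\theta$. Taking $u=\one_I$ shows that $\hat\theta$ equals $\av_I(\theta)$ on $I$. If all speeds in $I$ are equal, we may also take $u=e_i$ for each $i\in I$. Then $\hat\theta=\theta$ on $I$, and we split $I$ into singleton blocks. Every other level set is one block.

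Relabel each group of equal speeds so that $\hat\theta$ is nonincreasing on it. Since $\hat\theta\in C$, it is then nonincreasing on $[n]$, and the blocks are intervals.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
The claim holds for empty cups. Suppose that it holds for $x$, and that the filler picks $s$ and pours $y$. Label the cups so that greedy gives speed $s_i$ to cup $i$. Then $w=x+y\in C$, and the new state is $x'=(w-s)^+$.

Fix $\theta$. We may set $\theta_i=0$ wherever $w_i<s_i$, since this preserves $\ip{\theta}{x'}$ and does not increase $h(\theta)$. Take $\hat\theta$ from Lemma~\ref{lem:pool}; the relabeling is harmless by symmetry. By the inductive hypothesis, \eqref{eq:abel} and \eqref{eq:cert},
\[
\ip{\theta}{x'}=\ip{\theta}{w}-\ip{\theta}{s}
\le\ip{\hat\theta}{x}+\ip{\hat\theta}{y}-\ip{\theta}{s}
\le h(\hat\theta)+\ip{\hat\theta-\theta}{s}\le h(\theta).\qedhere
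\]
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:sep} and~\ref{lem:harm}}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Let $\theta'$ be $\theta$ sorted into nonincreasing order within each block. Since $\ip{\theta'}{v}\le\ip{\theta^\downarrow}{v}$, it suffices to show for each block $I$ that
\begin{equation}\label{eq:block}
\sum_{i\in I}(\hat\theta_i-\theta_i)q_i\le\sum_{i\in I}(\theta'_i-\hat\theta_i)v_i .
\end{equation}
Write $\theta_i=\int_0^\infty\one[\theta_i>\tau]\,d\tau$. Both averaging and sorting act on each layer $\tau$ separately. So we may assume that $\theta=\one_X$ on $I$ for some $X\subseteq I$.

Put $j=|X|$ and $k=|I|$. If $j\in\{0,k\}$, both sides vanish. Otherwise let $J$ be the first $j$ indices of $I$. The two sides of \eqref{eq:block} are
\[
\tfrac{j(k-j)}{k}\bigl(\av_{I\setminus X}(q)-\av_X(q)\bigr)
\qquad\text{and}\qquad
\tfrac{j(k-j)}{k}\bigl(\av_J(v)-\av_{I\setminus J}(v)\bigr).
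\]
The separation hypothesis compares them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:harm}]
For a profile $v$ with gaps $\delta_k$, and for $a\le m<b$,
\begin{equation}\label{eq:tent}
\av_{[a,m]}(v)-\av_{[m+1,b]}(v)=\sum_{k=a}^{b-1}c_k\delta_k,\qquad
c_k=\begin{cases}\frac{k-a+1}{m-a+1}&k\le m,\\[2pt] \frac{b-k}{b-m}&k\ge m.\end{cases}
\end{equation}
Suppose that $a\le p<b$ and $\delta_k\ge1/(|k-p|+1)$ for all $k$. If $m\ge p$, then each $k\in[p,m]$ has $c_k\ge\frac{k-p+1}{m-p+1}$. These $m-p+1$ terms therefore contribute at least $1$. If $m\le p$, then each $k\in[m,p]$ has $c_k\ge\frac{p+1-k}{p+1-m}$, with the same conclusion.

Summing gaps gives $v^p_1=H_p+H_{n-p}-1\le2H_n$. The gaps of $v^\cP$ with $k<p_1$ sum to $H_{p_1}-1$, and those with $k\ge p_d$ sum to $H_{n-p_d}$. A gap with $p_i\le k<p_{i+1}$ is at most $\frac1{k-p_i+1}+\frac1{p_{i+1}-k}$, so these sum to at most $2H_{p_{i+1}-p_i}$. Hence $v^\cP_1\le2\Lambda(\cP)$.
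\end{proof}

\subsection{Proof of Lemma~\ref{lem:spread}}

Assume that $\theta\ne0$, and label the cups so that $x$ is nonincreasing. Call a rearrangement \defn{local} if it permutes entries only within blocks. Let $F\subseteq P(s)$ be the convex hull of the local rearrangements of $s$.

The filler picks $s$ in every step and tracks a vector $u_t$, with $u_0=x$. In step $t$ the filler pours the $y_t\in F$ that minimizes the Euclidean norm of
\[
w_t=u_{t-1}+y_t .
\]
If $a_t$ is the vector of speeds that the emptier assigns, then $u_t=w_t-a_t$. The true state $x_t$ satisfies $x_t\ge u_t$. Since $\hat\theta$ is constant on blocks, \eqref{eq:abel} gives $\ip{\hat\theta}{y_t}=\ip{\hat\theta}{s}\ge\ip{\hat\theta}{a_t}$. Hence
\begin{equation}\label{eq:mono}
\ip{\hat\theta}{u_t}\ge L_{\hat\theta}(x)\qquad\text{for all $t$.}
\end{equation}

\head{Case 1: $a_t$ is non-local infinitely often.}
If $k$ is the last index of a block, then $y_t([k])=s([k])\ge a_t([k])$. So $u_t([k])$ never decreases. Equality for all such $k$ would make $a_t$ local. Thus each non-local step increases some $u_t([k])$, by at least a positive constant depending only on $s$. Some fill is therefore unbounded, and so is $L_\theta(x_t)$.

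\head{Case 2: $a_t$ is local for all large $t$.}
For such $t$, the convex set $u_t+F$ contains $w_t$, and $w_{t+1}$ is its point of least norm. Therefore
\[
\|w_t\|^2\ge\|w_{t+1}\|^2+\|w_{t+1}-w_t\|^2 .
\]
It follows that $y_{t+1}-a_t=w_{t+1}-w_t$ tends to $0$. Fix a large $t$ with $\|\theta\|\,\|y_{t+1}-a_t\|\le\epsilon$, and write $w=w_{t+1}$ and $y=y_{t+1}$.

By optimality, $y$ minimizes $\ip{w}{\cdot}$ over $F$. Since $F$ is closed under local swaps, no two cups in a block have both $w_i>w_j$ and $y_i>y_j$. So each block can be ordered with $w$ nonincreasing and $y$ nondecreasing. Let $\theta'$ be the local rearrangement of $\theta$ that is nonincreasing in this order.

Chebyshev's sum inequality gives $\ip{\theta'}{w}\ge\ip{\hat\theta}{w}$. Also, $\theta'$ minimizes $\ip{\cdot}{y}$ among local rearrangements of $\theta$. One of these has inner product exactly $\ip{\theta}{s}$ with $a_t$, so $\ip{\theta'}{y}\le\ip{\theta}{s}+\epsilon$. Since $u_t=w-y$,
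\[
L_\theta(x_t)\ge\ip{\theta'}{u_t}\ge\ip{\hat\theta}{w}-\ip{\theta}{s}-\epsilon
=\ip{\hat\theta}{u_t}+\ip{\hat\theta-\theta}{s}-\epsilon .
\]
Together with \eqref{eq:mono}, this proves the lemma. \qed

\subsection{Explicit lower bounds}

A \defn{basic move} for $\cP$ consists of a nonincreasing weight vector $\theta$ and an interval $I$ of size $k\ge2$ such that, for some $p\in\cP$, one of the following holds:
\begin{itemize}
\item[(R)] $I=[p,b]$, and $\theta$ is constant on $[p,b-1]$;
\item[(L)] $I=[a,p+1]$, and $\theta$ is constant on $[a+1,p+1]$.
\end{itemize}
Let $\mu=\max_I\theta-\min_I\theta$. Let $\theta^I$ be $\theta$ averaged over $I$, which is again nonincreasing.

\begin{lemma}\label{lem:sweep}
Let $h:\R^n_{\ge0}\to[0,\infty)$ be nondecreasing and positively homogeneous, and let $\beta>0$. Suppose that every basic move for $\cP$ satisfies
\begin{equation}\label{eq:basic}
h(\theta)\ge h(\theta^I)+\beta\mu\,\tfrac{k-1}{k}.
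\end{equation}
Then $h(e_1)\ge\beta\Lambda(\cP)$.
\end{lemma}

\begin{proof}
Let $v$ be the profile whose $j$-th gap is $\beta/(p_1-j+1)$ for $j\le p_1$, and $\beta/(j-p_i+1)$ for $p_i\le j<p_{i+1}$ with $i\in[d]$. The two rules agree at $j=p_1$, and $v_1=\beta\Lambda(\cP)$. Put $E(\theta)=h(\theta)-\ip{\theta}{v}$.

Consider a move of type (R) with $p=p_i$ and $b\le p_{i+1}$. By \eqref{eq:tent}, $\av_{[p,b-1]}(v)-v_b=\beta$. Hence $\ip{\theta-\theta^I}{v}=\beta\mu(k-1)/k$, and \eqref{eq:basic} says that $E(\theta)\ge E(\theta^I)$. The same holds for a move of type (L) with $p=p_1$, since $v_a-\av_{[a+1,p+1]}(v)=\beta$.

Start from any nonincreasing $\theta$ and average successively over $[p_i,b]$ for $b=p_i+1,\dots,p_{i+1}$. Each averaging is a basic move, and the net effect is to average over $[p_i,p_{i+1}]$. In the same way, moves of type (L) average over $[1,p_1+1]$. So averaging over any one of
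\[
[1,p_1+1],\quad[p_1,p_2],\quad\dots,\quad[p_d,n]
\]
does not increase $E$.

These averagings are orthogonal projections, and only constant vectors are fixed by all of them. Their product is thus a strict contraction on vectors of sum zero. Iterating it takes $\theta$ to vectors $\theta^{(t)}$ that converge to $c\one$, where $c$ is the mean of $\theta$. Since $h(\theta^{(t)})\ge(\min_i\theta^{(t)}_i)\,h(\one)$, we obtain
\[
E(\theta)\ge c\,E(\one).
\]
As $h$ is nondecreasing and $v_n=0$, we have $E(\one)\ge E(\one-e_n)\ge\frac{n-1}{n}E(\one)$. Hence $E(\one)\ge0$. Taking $\theta=e_1$ now gives $h(e_1)\ge v_1$.
\end{proof}

\begin{proof}[Lower bounds in Theorems~\ref{thm:main} and~\ref{thm:variable}]
The filler can force backlog $h^*(e_1)$, and $h^*$ is finite by the upper bounds. Suppose that for each $p\in\cP$ some $s\in\cS$ has $\sigma_p\ge\beta$.

Given a basic move, let $\tilde\theta$ be $\theta$ reversed on $I$. Then $\theta^I$ is a pooling of $\tilde\theta$. The quantity $\ip{\theta^I-\tilde\theta}{s}$ equals $\mu(s_p-\av_I(s))$ in case (R) and $\mu(\av_I(s)-s_{p+1})$ in case (L). Both are at least $\beta\mu(k-1)/k$. So \eqref{eq:cert} implies \eqref{eq:basic}, and $h^*(e_1)\ge\beta\Lambda(\cP)$.

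With $\beta=1$ this proves Theorem~\ref{thm:variable}. With $\cP=\{p\}$ and $\beta=\sigma_p$ it gives the first lower bound in Theorem~\ref{thm:main}, because $\Lambda(\{p\})\ge H_{n-1}$.

For the second, put $b_k=h^*(\one_{[k]}/k)$. The vector $\one_{[k]}/k$ is a pooling of $\one_{[2,k]}/(k-1)$, so \eqref{eq:cert} gives
\[
b_{k-1}\ge b_k+\frac{s_1-\av_{[k]}(s)}{k-1}.
\]
The last term is nonnegative, and it is at least $\frac{s_1}{2(k-1)}$ when $k\ge2m$. Summing over $k\in[2,n]$ gives $b_1\ge\frac{s_1}{2}\ln\frac n{2m}$.
\end{proof}

\section{Analyzing Unrestricted Arrivals}\label{sec:bursts}

In this section $s$ is fixed and $\cP$ is its set of breakpoints.

\begin{proof}[Upper bound in Theorem~\ref{thm:competitive}]
Fix an offline schedule of cost $B$, and let $v=2Bv^\cP$. Let $u$ be greedy's queue vector minus the offline queue vector. We prove by induction that
\begin{equation}\label{eq:lag}
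\ip{\theta}{u}\le\ip{\theta^\downarrow}{v}\qquad\text{for all weight vectors $\theta$.}
\end{equation}
This suffices, since greedy's queues are then at most $B+v_1\le(1+4\Lambda(\cP))B$. Initially $u=0$, and arrivals do not change $u$.

Consider a service, and label the queues so that greedy gives speed $s_i$ to queue $i$. Let $w\in C$ be greedy's queue vector before the service. Suppose that the offline schedule removes $y$ and is left with $z\in[0,B]^n$. Then $w=u+y+z$, and the new lag is $u'=(w-s)^+-z$. Put $s'_i=\min(s_i,B)$, so that $y\in P(s')$. Put $q=s'+z\in[0,2B]^n$.

Fix $\theta$. Wherever $w_i<s_i$ we have $u'_i\le0$, so we may set $\theta_i=0$ there. Take $\hat\theta$ from Lemma~\ref{lem:pool}. By \eqref{eq:abel} for $s'$ and the inductive hypothesis,
\[
\ip{\theta}{u'}=\ip{\theta}{w-s-z}
\le\ip{\hat\theta}{u+y+z}-\ip{\theta}{q}
\le\ip{\hat\theta}{v}+\ip{\hat\theta-\theta}{q}.
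\]
Each block of size at least two contains $p$ and $p+1$ for some $p\in\cP$. So $v$ separates it by $2B$, and Lemma~\ref{lem:sep} gives \eqref{eq:lag} for $u'$.
\end{proof}

\subsection{A lower bound against randomized algorithms}

A \defn{fractional schedule} may remove any vector of $P(s)$ in a service, as long as no queue becomes negative.

\begin{lemma}\label{lem:frac}
If an input has a fractional schedule of cost at most $B$, then it has an ordinary schedule of cost at most $B+2s_1H_n$.
\end{lemma}

\begin{proof}
Run greedy in an auxiliary cup game whose pours are the fractional services, and use its assignments on the real queues. By induction, each real queue is at most the fractional queue plus the fill of the auxiliary cup. Theorem~\ref{thm:main} bounds that fill.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:competitive}]
Fix a randomized online algorithm and a number $B>s_1$, and put $\beta=B-s_1$. A \defn{checkpoint} is a finite input, ending with a batch, that has a fractional schedule of cost $B$ ending with every queue equal to $B$. One batch of $B$ units per queue is a checkpoint.

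Let $h(\theta)$ be the supremum of $L_\theta(x)$ over checkpoints, where $x$ is the algorithm's \emph{expected} final queue vector. We show that $h(e_1)\ge\beta\Lambda(\cP)$. Since $h(\theta)\le\|\theta\|_1h(e_1)$, we may assume that $h$ is finite. By Lemma~\ref{lem:sweep}, it suffices to verify \eqref{eq:basic}.

Fix a basic move and a checkpoint, and label the queues so that $x$ is nonincreasing. For $j\in I$, put
\[
d_j=\begin{cases}\one_I/k-e_j&\text{in case (R),}\\ e_j-\one_I/k&\text{in case (L).}\end{cases}
\]
Then $\theta^I+\mu d_j$ is a rearrangement of $\theta$. Also $\sum_jd_j=0$ and $\|d_j\|^2=(k-1)/k$.

Let $\bar s$ be $s$ averaged over $I$, and let $r^j=\bar s+\beta d_j/T$ for a large integer $T$. We claim that $r^j\in P(s)$. Average those rearrangements of $s$ within $I$ that give queue $j$ the lowest speed of $I$ in case (R), or the highest in case (L). Since $s$ is not constant on $I$, the result is $\bar s+\lambda d_j$ for some $\lambda>0$. The claim follows by convexity once $T\ge\beta/\lambda$. On $I$, the entries of $r^j$ are $\alpha$ and $\alpha+\beta/T$, where $\alpha\ge0$ does not depend on $j$.

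Extend the input by $T$ services, each followed by a batch. Each of the first $T-1$ batches brings $s_i$ to every queue $i\notin I$, and $\alpha$ to every queue in $I$. The last batch depends on $j$, and makes the total new arrivals equal to $Tr^j$.

The extended input is a checkpoint. Indeed, let the fractional schedule remove $r^j$ in every service. Before each service its queues lie between $B-\beta=s_1$ and $B$, so the removal is possible. The last batch restores every queue to $B$.

The algorithm performs all $T$ services before it sees the last batch. Its expected total removal $D$ therefore does not depend on $j$, and $D/T\in P(s)$. Its expected final queue vector is $x^j=x+T\bar s-D+\beta d_j$. Averaging over $j$,
\[
\frac1k\sum_{j\in I}\ip{\theta^I+\mu d_j}{x^j}
=\ip{\theta^I}{x}+\ip{\theta^I}{T\bar s-D}+\beta\mu\,\tfrac{k-1}{k}.
\]
The middle term is nonnegative by \eqref{eq:abel}, because $\ip{\theta^I}{\bar s}=\ip{\theta^I}{s}$. So some $j$ has $L_\theta(x^j)\ge L_{\theta^I}(x)+\beta\mu(k-1)/k$. This proves \eqref{eq:basic}.

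Consequently some fixed input gives the algorithm expected cost at least $(B-s_1)\Lambda(\cP)-1$. By Lemma~\ref{lem:frac}, its offline cost is at most $B+2s_1H_n$. Letting $B\to\infty$ completes the proof.
\end{proof}

\appendix
\section{Comparison with the Analysis for Identical Processors}

For one processor, the certificate $\ip{\theta^\downarrow}{v^1}$ gives the familiar harmonic bounds on the total fill of the $k$ fullest cups~\cite{ABF}. For $p$ identical processors, Kuszmaul~\cite{Kus} bounds the total fill of the $p+k$ fullest cups by $pM+k(1+H_n-H_k)$. Here $M$ is the supremum, over all plays, of the average fill of the $p$ fullest cups, and a separate argument bounds $M$.

Those invariants do not add over the layers of a heterogeneous machine, since each depends on the plays of its own game. The profile $v^p$ instead continues the harmonic series on both sides of rank $p$, and the condition that it satisfies is linear in the speeds. A supremum over plays enters our argument only through $h^*$, which we use for exact optimality and for the lower bounds.

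\end{document}
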